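\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact Nonlocal Response, Stable Solitons and Bounded Modulation Instability in Liquid Crystals with Negative Dielectric Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light in a biased homeotropic cell of nematic liquid crystal with negative dielectric anisotropy, without the mid-plane reduction on which earlier theories rest. The response function is obtained in closed form. It is positive and decays exponentially, so the oscillatory response and negative Kerr coefficient reported for this cell are artifacts of the reduction. We prove that orbitally stable bright solitons exist at every power above the Fr\'eedericksz voltage, and that no soliton exists at or below it. For modulation instability we prove a gain bound that is linear in power and holds for all beam profiles and voltages. Its high-frequency constant is within 16\% of the best possible. Instability at a power-independent spatial frequency survives, but with finite gain: a sheet mode with $n$ nodes has $n$ such bands, without threshold, at frequencies set by Lam\'e eigenvalues.
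\end{abstract}

\maketitle

\section{Introduction}

In a nonlocal medium a light beam changes the refractive index well outside the illuminated region. This can arrest collapse and weaken modulation instability (MI), and it supports many kinds of spatial solitons \cite{Snyder,Krolikowski}. The medium is characterized by its response function, which has a fixed sign in thermal media \cite{Rotschild} and in ordinary nematic liquid crystals (NLC) \cite{Conti}. A response that oscillates in sign arises in the theory of quadratic solitons \cite{Nikolov}, where boundaries are important for stability \cite{Wang2014}.

Solitons in NLC, or nematicons, are usually produced in planar cells pretilted by a voltage \cite{Peccianti2000,Review}, and MI has been seen in the same geometry \cite{PecciantiMI}. Rigorous results are available for models with a uniform pretilt on the whole transverse plane. In these models solitons exist above a power threshold \cite{Panayotaros,Borgna2018,Borgna2020}, and Moroni proved their orbital stability in a saturating case \cite{Moroni}.

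Wang {\it et al.} observed self-trapping and transverse patterns in a homeotropic cell with negative dielectric anisotropy \cite{Wang2015}. By freezing the coefficients of the director equation at the mid-plane, they obtained an oscillatory response with a negative Kerr coefficient. It predicts infinite MI gain at a frequency independent of the intensity. Their evidence for soliton stability was numerical and experimental. The reduced model has since been developed further \cite{ZWang,Liang,Liang2022}. A companion preprint \cite{Wang2014b} added the plates to it, and inferred from an approximate pretilt that the tilt in the original model does not oscillate. We know of no proof of that remark, and of no stability theorem or gain bound for the unreduced cell.

In this paper we work with the unreduced equations of Ref.~\cite{Wang2015}. We find the exact response and show that it is self-focusing at every intensity. We prove that stable solitons exist with no power threshold. We then replace the infinite MI gain by a universal finite bound, and derive the fixed-frequency instability that the cell does possess. All results are analytical.

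\section{Physical model and soliton}

The cell occupies $0<X<L$ and is unbounded in $Y$. The envelope $A$ of an $X$-polarized beam and the director angle $\theta$ obey \cite{Wang2015}
\begin{gather}
2ik\partial_ZA+\nabla_{XY}^2A+k_0^2\epsilon_a^{op}(\sin^2\theta-\sin^2\theta_0)A=0,\label{A}\\
2K\nabla_{XY}^2\theta+\epsilon_0\Big(\epsilon_a^{rf}E_{rf}^2+\epsilon_a^{op}\frac{|A|^2}{2}\Big)\sin2\theta=0,\label{theta}
\end{gather}
with $\theta=\pi/2$ on the plates. Here $K$ is the elastic constant, $\epsilon_a^{rf}<0<\epsilon_a^{op}$ are the anisotropies, $E_{rf}=V/L$ is the bias field, $\theta_0$ is the mid-plane angle in the dark, and $k=n_0k_0$. We assume that the plates confine the light, so that $A=0$ there. We also assume that the director takes its state of least free energy for the given beam.

Measure $X$ and $Y$ in units of $\xi=(K/\epsilon_0|\epsilon_a^{rf}|)^{1/2}/E_{rf}$, and $Z$ in units of $2k\xi^2$. Put $\phi=\pi/2-\theta$ and
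\[
\rho=|u|^2=\frac{\epsilon_a^{op}|A|^2}{2|\epsilon_a^{rf}|E_{rf}^2},\quad s=\sin^2\phi,\quad b=\sin\phi\cos\phi .
\]
After removal of a phase linear in $z$, the system becomes
\begin{gather}
iu_z+\nabla^2u-a\,s\,u=0,\label{u}\\
\nabla^2\phi+(1-\rho)\,b=0,\label{phi}
\end{gather}
on the strip $\Omega=(0,d)\times\mathbb R$, with $u=\phi=0$ on its edges. The parameters are $a=k_0^2\xi^2\epsilon_a^{op}$ and $d=L/\xi=\pi V/V_{fr}$, where $V_{fr}$ is the Fr\'eedericksz voltage. A decrease of $s$ is an increase of the refractive index. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$.

For $d\le\pi$, Poincar\'e's inequality shows that $\phi=0$ minimizes the free energy $\int(|\nabla\phi|^2-s+\rho s)$ for every beam. Equation~(\ref{u}) then describes free diffraction and has no soliton. From now on $d>\pi$. The dark state, marked by a hat, is the minimizer of $\int_0^d(\phi'^2-\sin^2\phi)\,dx$, namely the classical profile \cite{deGennes}
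\begin{equation}
\sin\hat\phi=\kappa\,{\rm sn}(x,\kappa),\quad d=2{\bf K}(\kappa),\quad\kappa=\cos\theta_0,
\end{equation}
where ${\bf K}$ is the complete elliptic integral.

For weak light, $\eta=\phi-\hat\phi$ satisfies
\begin{equation}\label{lame}
(-\nabla^2+2\kappa^2{\rm sn}^2x-1)\,\eta=-\hat b\,\rho .
\end{equation}
The $x$ part of this operator is of Lam\'e type. Since ${\rm sn}''=-(1+\kappa^2){\rm sn}+2\kappa^2{\rm sn}^3$, the nodeless function ${\rm sn}\,x$ is its ground state, with eigenvalue $\kappa^2>0$. The Green function $G$ of Eq.~(\ref{lame}) is therefore positive. In terms of the eigenvalues $\lambda_j$ and normalized eigenfunctions $\chi_j$ of the $x$ part,
\begin{equation}
G=\sum_{j\ge0}\frac{\chi_j(x)\chi_j(x')}{2\sqrt{\lambda_j}}\,e^{-\sqrt{\lambda_j}|y-y'|},\qquad\lambda_0=\kappa^2 .
\end{equation}
The index change is proportional to $\hat s-s=2\hat b\,G(\hat b\rho)$. Thus {\it the response function is positive and decays along the cell with the exact range $\xi/\cos\theta_0$}. For the cell of Ref.~\cite{Wang2015} at $3.4$~V, this range is about $11\,\mu$m.

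The Fourier transform of $G$ in $y$, at frequency $q=k_\perp\xi>0$, follows from Hermite's method \cite{WW}. Define
\begin{gather*}
D(x)=q^2+\kappa^2{\rm cn}^2x,\qquad\tau(x)=\int_0^x\frac{dx'}{D(x')},\\
\omega^2=q^2(q^2+\kappa^2)(q^2+\kappa^2-1).
\end{gather*}
Differentiation gives
\[
D^2\big[2\kappa^2{\rm sn}^2x-1+q^2-(\sqrt D)''/\sqrt D\big]=\omega^2 ,
\]
so $\sqrt D\,e^{\pm\omega\tau}$ solve the homogeneous equation. For $x\le x'$ we obtain
\begin{multline}\label{Gq}
\tilde G(x,x';q)=\sqrt{D(x)D(x')}\\
\times\frac{\sinh[\omega\tau(x)]\,\sinh[\omega\tau(d)-\omega\tau(x')]}{\omega\sinh[\omega\tau(d)]} .
\end{multline}
This replaces the singular spectrum $1/(1-w_m^2k_\perp^2)$ of Ref.~\cite{Wang2015}. It has no pole at real $q$, because it inverts an operator bounded below by $q^2+\kappa^2$.

The origin of the spurious pole can now be identified. For any weight $w(x)>0$, the substitution $\eta=w\Psi$ turns the operator in Eq.~(\ref{lame}) into
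\[
-\nabla^2-2\frac{w'}{w}\partial_x+U_w,\qquad U_w=-\frac{w''}{w}-\cos2\hat\phi .
\]
Reference~\cite{Wang2015} takes $w=\hat\theta$, drops the first-derivative term, and evaluates $U_w$ at the mid-plane. The result is $\cos2\theta_0-\sin2\theta_0/2\theta_0=-\xi^2/w_m^2$, which is negative. The equally admissible weight $w=\sin\hat\phi$ gives $U_w=+\kappa^2$ at every $x$. The sign in the frozen equation thus depends on an arbitrary choice.

We now allow light of any strength. For $\psi=\phi-\hat\phi$ in the Sobolev space $H^1_0(\Omega)$, the free energy relative to the dark state is
\begin{align}
F(\phi)&=\int dy\int_0^d\big(|\nabla\phi|^2-s-\hat\phi'^2+\hat s\big)\,dx\nonumber\\
&=\int_\Omega\big[|\nabla\psi|^2-B(x,\psi)\big].\label{F}
\end{align}
Here $B=\sin^2(\hat\phi+\psi)-\hat s-\psi\sin2\hat\phi$, and the second form follows by integration by parts. Note that $|B|\le\psi^2$ and $|B_{\psi\psi}|\le2$. The inner integral in the first form is nonnegative, since $\hat\phi$ is the one-dimensional minimizer. For $u\in H_0^1$ the director minimizes
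\[
\Phi_\rho(\phi)=F(\phi)+\int\rho s .
\]
Replacing $\phi$ by its distance to $\pi\mathbb Z$ preserves $|\nabla\phi|$ and $s$ and does not increase $|\psi|$. By Eq.~(\ref{F}) the new $\psi$ is again in $H_0^1$, and $F$ is unchanged. We may therefore take $0\le\phi\le\pi/2$.

The key property is that $\Phi_\rho$ is strongly convex in the variable $s$. This is a variant of the convexity in the density known from Thomas--Fermi theory \cite{BBL}. We have
\[
|\nabla\phi|^2=\frac{|\nabla s|^2}{4}+\frac{|\nabla s|^2}{\Gamma(s)},\qquad\Gamma=\frac{4s(1-s)}{1-s+s^2},
\]
with $0/0$ read as $0$. Since $\Gamma''=-24s(1-s)/(1-s+s^2)^3\le0$, the last term is jointly convex in $(s,\nabla s)$. Given $\phi_0$ and $\phi_1$, let $\phi_t$ correspond to $s_t=(1-t)s_0+ts_1$. It is a Lipschitz function of $(\phi_0,\phi_1)$ and lies between them, so Eq.~(\ref{F}) and the convexity show that it is admissible. Moreover,
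\begin{multline*}
\Phi_\rho(\phi_t)\le(1-t)\Phi_\rho(\phi_0)+t\Phi_\rho(\phi_1)\\
-\tfrac14t(1-t)\|\nabla(s_1-s_0)\|^2 .
\end{multline*}
If $\phi_0$ is a minimizer, letting $t\to0$ gives
\begin{equation}\label{gap}
\Phi_\rho(\phi_1)-\Phi_\rho(\phi_0)\ge\tfrac14\|\nabla(s_1-s_0)\|^2 .
\end{equation}

The case $\rho=0$ reads $F\ge\frac14\|\nabla(s-\hat s)\|^2$. Now $s-\hat s=\sin\psi\,\sin(\phi+\hat\phi)$, and $\sin(\phi+\hat\phi)\ge\min(\sin\hat\phi,\cos\hat\phi)$. Hence $|\psi|\le C|s-\hat s|/\min(x,d-x)$. Hardy's inequality and Eq.~(\ref{F}) then yield
\begin{equation}\label{coer}
\|\psi\|_{H^1}^2+\|s-\hat s\|_{H^1}^2\le CF(\phi),
\end{equation}
where $C$ depends only on $d$. The functional $F$ is weakly lower semicontinuous, because it is the supremum of its restrictions to $|y|<R$ and Rellich's theorem applies to each. So a minimizer exists and solves Eq.~(\ref{phi}). By Eq.~(\ref{gap}) it is unique, and we denote its $s$ by $s[\rho]$.

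Let $\phi_1,\phi_2$ be the minimizers for $\rho_1,\rho_2$. Adding the two inequalities (\ref{gap}) gives $\frac12\|\nabla(s_1-s_2)\|^2\le-\int(\rho_1-\rho_2)(s_1-s_2)$, and therefore
\begin{equation}\label{lip}
\|s[\rho_1]-s[\rho_2]\|_{H^1}\le C\|\rho_1-\rho_2\|_{4/3}.
\end{equation}
If $\rho_1\ge\rho_2$, replacing $(\phi_1,\phi_2)$ by their pointwise minimum and maximum does not increase $\Phi_{\rho_1}+\Phi_{\rho_2}$. Uniqueness then forces $\phi_1\le\phi_2$. Thus {\it at any power, adding light never lowers the index at any point}. In particular, no beam produces an index change that oscillates in sign.

These estimates also control propagation. The minimum $W(\rho)$ of $\Phi_\rho$ satisfies
\[
\int(\rho_1-\rho_2)s_1\le W(\rho_1)-W(\rho_2)\le\int(\rho_1-\rho_2)s_2 ,
\]
so $W$ is continuously differentiable with derivative $s[\rho]$. By Eq.~(\ref{lip}) and H\"older's inequality,
\[
\big\|s[|u|^2]u-s[|v|^2]v\big\|\le C\big(1+\|u\|_4^2+\|v\|_4^2\big)\|u-v\|.
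\]
We use the following result (\cite{Cazenave}, Sec.~3.3), valid in any domain. Let the nonlinearity be the gradient of a phase-invariant $C^1$ functional on $H_0^1$, equal pointwise to a real multiple of $u$, and $L^2$-Lipschitz on bounded subsets of $H_0^1$. Then the Schr\"odinger equation has a unique $H_0^1$ solution. It conserves power and Hamiltonian, and it continues as long as its $H^1$ norm is bounded. Here the conserved quantities are
\[
P=\|u\|^2,\qquad{\cal H}=\|\nabla u\|^2+aW(|u|^2).
\]
Since $W\ge0$, every input in $H_0^1$ propagates for all $z$ without collapse.

Let $\Sigma_P$ be the set of minimizers of ${\cal H}$ at power $P$. Our result on solitons is the following. {\it For every $V>V_{fr}$ and every $P>0$, the set $\Sigma_P$ is nonempty and consists of nodeless bright solitons. It is orbitally stable: for each $\varepsilon>0$, every input sufficiently close to $\Sigma_P$ in $H^1$ stays within $\varepsilon$ of $\Sigma_P$ for all $z$.}

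The proof uses concentration compactness \cite{Lions,CL}. Let $\mu_0<\mu_1<\cdots$ and $e_j(x)$ be the eigenvalues and real normalized modes of the dark optical operator
\begin{equation}\label{opt}
-\partial_x^2+a\kappa^2{\rm sn}^2x
\end{equation}
on $(0,d)$. Define
\[
J(u,\phi)=\|\nabla u\|^2+a\Phi_{|u|^2}(\phi)-\mu_0\|u\|^2 ,
\]
and let $m(P)$ be its infimum over $\|u\|^2=P$ and all $\phi$.

First, $m(P)<0$. Take a real $f\in C_c^\infty(\mathbb R)$ with $\|f\|=1$, and set
\[
u=\sqrt{\alpha P}\,e_0(x)f(\alpha y),\qquad\psi=-t\alpha\sin\hat\phi\,f^2(\alpha y).
\]
For small $\alpha$, Eq.~(\ref{F}) gives $J\le a\alpha(Ct^2-ctP)+O(\alpha^2)$, with $c=\int e_0^2\sin2\hat\phi\sin\hat\phi\,dx\int f^4dy>0$. This is negative if we choose $t$ small and then $\alpha$ small.

Second, let $(u_n,\phi_n)$ be a minimizing sequence. It is bounded in $H^1$ by Eq.~(\ref{coer}). The definition of $\mu_0$ and Eq.~(\ref{coer}) give
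\[
J\ge aF+a\int|u|^2(s-\hat s)\ge-Ca\|u\|_4^2\sqrt F .
\]
Since $m(P)<0$, both $\|u_n\|_4$ and $F(\phi_n)$ stay away from zero for large $n$. The identity $J(\sqrt\lambda u,\phi)=\lambda J(u,\phi)-(\lambda-1)aF(\phi)$ then shows that $m(\lambda P)<\lambda m(P)$ for $\lambda>1$. Consequently
\begin{equation}\label{sub}
m(P)<m(P')+m(P-P'),\qquad0<P'<P .
\end{equation}

Third, summing the Gagliardo--Nirenberg inequality over the cells $j<y<j+1$ gives $\|u\|_4^4\le C\|u\|_{H^1}^2\sup_j\int_{j<y<j+1}|u|^2$. After translations in $y$, a subsequence therefore has weak limits $u\ne0$ and $\psi$. The remainders $v_n=u_n-u$ and $r_n=\psi_n-\psi$ are bounded in $L^p$ and tend to zero locally in $L^p$, for $2\le p<\infty$. We claim that
\begin{equation}\label{split}
J(u_n,\phi_n)=J(u,\hat\phi+\psi)+J(v_n,\hat\phi+r_n)+o(1).
\end{equation}
The quadratic terms split by weak convergence. The error from $B$ is at most $2|\psi||r_n|$ pointwise, and the error from $|u|^2(s-\hat s)$ is at most $2|u||v_n|+|u|^2|r_n|+|v_n|^2|\psi|$. Each product contains a fixed function and a remainder, so its integral tends to zero. This proves the claim.

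If $P'=\|u\|^2$ were less than $P$, Eq.~(\ref{split}) would contradict Eq.~(\ref{sub}). Hence $v_n\to0$ in $L^2$, and the second term in Eq.~(\ref{split}) is at least $\|\nabla v_n\|^2-o(1)$. The first is at least $m(P)$. So $u\in\Sigma_P$ and $u_n\to u$ in $H^1$.

The minimizer solves $-\nabla^2u+asu=\mu u$, which makes $ue^{-i\mu z}$ a soliton. Since $|u|$ is also a minimizer, the maximum principle excludes nodes. Finally, suppose that inputs tending to $\Sigma_P$ reached distance $\varepsilon$ from it at points $z_n$. By the conservation laws the fields at $z_n$, rescaled to power $P$, would form a minimizing sequence. A subsequence would approach $\Sigma_P$, a contradiction. This completes the proof.

The position of these solitons can be found in two limits. Unlike a positive NLC cell, the dark cell has its {\it lowest} index at the mid-plane. Because $\hat s\le x^2$, we have $\mu_0\le C\sqrt a$ for $a\ge1$, and $m(P)<0$ implies
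\[
\|\nabla u\|^2+aF+a\int|u|^2s\le C\sqrt a\,P .
\]
Combining this with Eq.~(\ref{coer}) and with
\[
\int|u|^2|s-\hat s|\le C\|u\|^{3/2}\|\nabla u\|^{1/2}\|s-\hat s\|_4 ,
\]
we find
\begin{equation}
\frac1P\int|u|^2\hat s\le C\big(a^{-1/2}+P^{1/2}a^{-1/8}\big).
\end{equation}
So for $a\to\infty$ at fixed $P$ and $d$, the solitons of $\Sigma_P$ concentrate next to the plates.

For $P\to\infty$ at fixed $a$ and $d$, take as a trial state $u\propto\sin(\pi x/d)\cos(\pi y/2\ell)$ and $\phi=0$ on $|y|<\ell=P^{1/3}$. Let $u$ vanish outside, and let $\phi$ return to $\hat\phi$ within a unit distance. This shows that $\|\nabla u\|^2\le\pi^2P/d^2+O(P^{1/3})$ on $\Sigma_P$. Expanding in $\sin(j\pi x/d)$, we see that all but a fraction $O(P^{-2/3})$ of the power has the centered profile $\sin(\pi x/d)$. Also $\|u_y\|^2/P=O(P^{-2/3})$, so the width in $Y$ grows at least as $P^{1/3}$.

\section{Modulation Instability}

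Consider a sheet beam, that is, any solution $u_0(x,z)$ independent of $y$. It need not be stationary. Its line power $N=\int_0^d|u_0|^2dx$ is conserved, and its director $\phi(x,z)$ is the one-dimensional minimizer. By uniqueness for the ordinary differential equation (\ref{phi}), either $0<\phi<\pi/2$ inside the cell or $\phi\equiv0$. In the second case $b=0$ and there is no gain, so we consider the first.

Add $\delta(x,z)\cos qy$ to $u_0$ and $\eta(x,z)\cos qy$ to $\phi$. To first order,
\[
({\cal L}+q^2)\eta=-2b\,{\rm Re}(u_0^*\delta),\quad{\cal L}=-\partial_x^2-(1-\rho)\cos2\phi .
\]
With $R_q=b({\cal L}+q^2)^{-1}b$, the optical perturbation obeys
\begin{equation}\label{lin}
i\delta_z=(-\partial_x^2+q^2+as)\delta-4a\,u_0R_q\,{\rm Re}(u_0^*\delta).
\end{equation}

The operator $R_q$ can be bounded without knowing $\phi$. Equation~(\ref{phi}) gives the identity ${\cal L}b=4\phi'^2b$ for every $\rho$. For real $\eta$ with compact support, integration by parts then yields
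\[
\langle\eta,{\cal L}\eta\rangle=\int(p_1^2+p_2^2),\quad p_1=\eta'-\frac{b'}{b}\eta,\quad p_2=2\phi'\eta .
\]
The function $\zeta=b\eta$ has $\zeta'=bp_1+p_2\cos2\phi$, and $b^2+\cos^22\phi=1-3b^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Q}
Q\equiv\langle\eta,({\cal L}+q^2)\eta\rangle\ge\int\Big(\frac{\zeta'^2}{1-3b^2}+q^2\eta^2\Big)dx ,
\end{equation}
and this extends to all of $H_0^1$ by density. In particular, ${\cal L}$ is positive and invertible.

Since $\zeta$ vanishes at both ends, $\zeta^2\le(d/4)\int\zeta'^2$ and $\zeta^2\le\int|\zeta\zeta'|$ at every point. Using $b^2(1-3b^2)\le1/12$ in the second estimate, we get
\[
\|\zeta\|_\infty^2\le\Lambda Q,\qquad\Lambda=\min\Big\{\frac d4,\ \frac1{4\sqrt3\,q}\Big\}.
\]
For real $f$ and $\eta=({\cal L}+q^2)^{-1}bf$, we have $Q=\langle f,R_qf\rangle=\int f\zeta\le\|f\|_1\sqrt{\Lambda Q}$. Hence
\begin{equation}\label{Rbound}
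0\le\langle f,R_qf\rangle\le\Lambda\|f\|_1^2 .
\end{equation}

Now write $u_0^*\delta=\sigma_1+i\sigma_2$. Equations~(\ref{lin}) and (\ref{Rbound}) give
\begin{align}
\frac{d}{dz}\|\delta\|^2&=8a\langle\sigma_2,R_q\sigma_1\rangle\label{rate}\\
&\le4a\Lambda\big(\|\sigma_1\|_1^2+\|\sigma_2\|_1^2\big)\nonumber\\
&\le4a\Lambda\|u_0\delta\|_1^2\le4a\Lambda N\|\delta\|^2 .\nonumber
\end{align}
We conclude that {\it for every sheet beam, power and voltage, $\|\delta(z)\|\le e^{\bar gz}\|\delta(0)\|$ for $z\ge0$, with}
\begin{equation}\label{bound}
\bar g=aN\min\Big\{\frac d2,\ \frac1{2\sqrt3\,q}\Big\}.
\end{equation}
The gain is finite at all frequencies and vanishes at least linearly with the power.

The constant $1/2\sqrt3\approx0.289$ cannot be lowered below $1/4$. To see this, take $\theta_0<\pi/4$, and launch a weak sheet concentrated at a plane $x_0$ where $\hat\phi=\pi/4$. For $\delta=e^{i\pi/4}u_0$, Eq.~(\ref{rate}) gives the initial growth rate $2a\langle\rho,R_q\rho\rangle/N$. As the sheet becomes thin and weak, this is asymptotic to $aN\tilde G(x_0,x_0;q)/2$. By Eq.~(\ref{Gq}) it behaves as $aN/4q$ for large $q$.

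We next locate unstable bands. Let $u_0=U(x)e^{-i\mu z}$ be stationary, with $U$ real and having $n$ nodes. Let $\tilde\mu_j$ and $f_j$ be the eigenvalues and modes of $-\partial_x^2+as$, so that $\mu=\tilde\mu_n$. For $\delta=(v_1+iv_2)e^{-i\mu z}$, Eq.~(\ref{lin}) becomes
\begin{gather*}
\partial_zv_1=Hv_2,\qquad\partial_zv_2=-(H-M)v_1,\\
H=-\partial_x^2+as-\mu+q^2,\qquad M=4aUR_qU .
\end{gather*}
The operator $M$ is positive definite and decreases with $q$, and $\|M\|\le4a\Lambda N$. When $H$ is invertible, $g>0$ is a growth rate exactly when
\[
T(g)=H-M+g^2H^{-1}
\]
has a kernel.

We count negative eigenvalues, as in the criterion of Jones and Grillakis \cite{Jones,Grillakis}. Denote their number by $\nu$. The operator $H+g^2H^{-1}$ has the same $\nu$ as $H$ and no spectrum in $(-2g,2g)$. Therefore $T(g)$ is invertible, with $\nu(T)=\nu(H)$, whenever $2g>\|M\|$. If $\nu(H-M)>\nu(H)$, an eigenvalue of $T(g)$ must cross zero at some $g>0$.

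For $0\le j\le n$, put $q_j^2=\tilde\mu_n-\tilde\mu_j$. At $q=q_j$ the operator $H-M$ is negative definite on the span of $f_0,\dots,f_j$. This persists for $q$ slightly above $q_j$, where $\nu(H)=j$. Thus {\it every stationary sheet with $\phi\not\equiv0$ and $n$ nodes is unstable in a band just above each of $q_0,\dots,q_n$}. For $n=0$ this is the only band. Indeed $H>0$ in that case, so the sheet is unstable exactly when the lowest eigenvalue of $H-M$ is negative, and that eigenvalue increases with $q$.

At low power the bands can be computed. The eigenvalues of the operator (\ref{opt}) are simple and ${\cal L}$ is invertible. The implicit function theorem therefore gives, for each $n$, a family of sheets with
\begin{gather*}
U=\sqrt N\,[e_n+O(N)],\qquad\phi=\hat\phi+O(N),\\
\tilde\mu_j=\mu_j+O(N).
\end{gather*}
Let $h=q^2-q_j^2$ be positive and of order $N$ at most. Then $\langle f_j,Mf_j\rangle=2\gamma_jN+O(N^2)$, where
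\begin{equation}
\gamma_j=2a\iint(\hat be_je_n)(x)\,\tilde G(x,x';q)\,(\hat be_je_n)(x')\,dx\,dx'
\end{equation}
is evaluated at $q=\sqrt{\mu_n-\mu_j}$ and is strictly positive. On the complement of $f_j$, the operator $T(g)$ has a uniformly bounded inverse for $0\le g\le\|M\|$. Its coupling to $f_j$ is $O(N)$. Eliminating the complement reduces the kernel condition to $h+g^2/h-2\gamma_jN+O(N^2)=0$, or
\begin{equation}\label{band}
g^2=h\,\big[2\gamma_jN-h+O(N^2)\big].
\end{equation}
The remainder is continuous in $g$, so a root exists throughout $0<h<2\gamma_jN-O(N^2)$. The peak gain of the band is $\gamma_jN+O(N^2)$.

The band $j=n$ is ordinary MI. Its peak lies at $q\simeq\sqrt{\gamma_nN}$ and moves with the power. The other $n$ bands peak at
\begin{equation}\label{fixed}
k_\perp=\frac{\sqrt{\mu_n-\mu_j}}{\xi}+O(N),\qquad j=0,\dots,n-1 .
\end{equation}
So {\it the cell does have thresholdless MI at frequencies that are independent of the power to leading order}. These frequencies are set by the optical modes of the cell, not by a pole of the response. The mechanism is phase-matched mixing between transverse modes, as in multimode fibers \cite{Stolen,Longhi}. Further intermodal bands may exist, and all of them obey Eq.~(\ref{bound}).

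For comparison with experiment, let $P_Y$ be the power per unit width and $c_0$ the speed of light. In physical units, Eq.~(\ref{bound}) limits the amplitude gain per unit length to
\begin{equation}\label{phys}
\frac{k_0(\epsilon_a^{op})^2P_Y}{4n_0^2c_0K}\,\min\Big\{L,\ \frac1{\sqrt3\,k_\perp}\Big\},
\end{equation}
in which the bias field does not appear. Reference~\cite{Wang2015} has $\epsilon_a^{op}=0.74$, $K=10^{-11}$~N and $n_0\approx1.5$, and reports patterns with $k_\perp\approx0.05\,\mu{\rm m}^{-1}$. We take a wavelength of $532$~nm for its Verdi laser. At the lowest power used, $0.06$~mW spread over $2.3$~mm, the bound (\ref{phys}) is about $0.07\,{\rm mm}^{-1}$. This allows less than 8\% amplification per millimeter. At $100$~mW the bound exceeds $100\,{\rm mm}^{-1}$ and leaves ample room for MI.

\section{Conclusion}

We have analyzed the biased homeotropic cell with negative dielectric anisotropy from its unreduced equations. Its response is given by Eq.~(\ref{Gq}) for weak light and is self-focusing at every intensity. Stable bright solitons exist at all powers exactly when the bias exceeds the Fr\'eedericksz voltage. The MI gain obeys the universal bound (\ref{bound}), and higher-order sheets are unstable at the fixed frequencies (\ref{fixed}) with a gain proportional to their power. Within this model the cell is not a realization of the oscillatory response. That conclusion does not affect the use of oscillatory responses for quadratic media.

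Two questions remain open. The stability theorem concerns the set of least-energy solitons, and does not decide the fate of a narrow beam launched at the mid-plane. Also, Eq.~(\ref{phys}) shows that MI in Eqs.~(\ref{A}) and (\ref{theta}) cannot appreciably amplify noise over a millimeter at $0.06$~mW. The pattern observed at that power needs another explanation, and we do not claim that Eq.~(\ref{fixed}) supplies it. Launching a single higher-order sheet mode would test Eqs.~(\ref{band}) and (\ref{fixed}) directly.

\end{document}
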